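\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Irrationals with any prescribed Lagrange value]{Generalized Hausdorff measure of irrationals with any prescribed Lagrange value}
\author{Claude}
\date{Autonomous unpublished manuscript}

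\begin{document}

\begin{abstract}
Let $k(x)$ be the best constant of Diophantine approximation of $x$. Moreira, Erazo and Angelini computed all the generalized Hausdorff measures of $k^{-1}(3)$. We compute $\cH^h(k^{-1}(t))$ for every $t$ in the Lagrange spectrum and every dimension function $h$, in terms of the function $\delta(t)=\dim_H k^{-1}(t)$. Outside a countable set of values of $t$, which misses $3$ and Hall's ray, this measure is zero if $\limsup_{\eps\to0}\log h(\eps)/\log\eps>\delta(t)$ and is not $\sigma$--finite otherwise. The remaining values obey a different law, and the dichotomy fails, for instance, at $\sqrt{12}$. We also compute the measures of the set of attainable elements of each $k^{-1}(t)$. Finally, we show that the dichotomy never extends to all translation invariant Borel measures. In particular, one such measure gives mass $1$ to $k^{-1}(3)\cap[0,1]$.
\end{abstract}

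\maketitle

\section{Introduction}

Two sets of the same Hausdorff dimension can have very different sizes, and the usual way to tell them apart is to enlarge the scale of power functions. A \emph{dimension function} is a nondecreasing, right continuous function $h:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. It defines the generalized Hausdorff measure
\[
\cH^h(E)=\lim_{\eps\to0}\inf\Big\{\sum_i h(\diam U_i): E\subset\bigcup_iU_i,\ \diam U_i<\eps\Big\};
\]
see \cite{Rogers}. For a few sets arising in Diophantine approximation, $\cH^h$ is known for every $h$. The model case is the set of Liouville numbers. Olsen and Renfro \cite{OR} found the functions $h$ for which it is null, and showed that its measure is not $\sigma$--finite for any other $h$. Elekes and Keleti \cite{EK} proved that it is null or not $\sigma$--finite for every translation invariant Borel measure.

We are concerned with the level sets of the \emph{Lagrange value}
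\[
k(x)=\sup\Big\{c>0:\Big|x-\frac pq\Big|<\frac1{cq^2}\text{ for infinitely many }\frac pq\in\Q\Big\},\qquad x\in\R\setminus\Q.
\]
The finite values of $k$ form the \emph{Lagrange spectrum} $L$. It is a closed set which contains Hall's ray $[c_F,\infty)$, where $c_F=4.5278\dots$ is Freiman's constant \cite{CF}. Put
\[
D(t)=\dim_Hk^{-1}(-\infty,t]\quad(t\in\R),\qquad \delta(t)=\dim_Hk^{-1}(t)\quad(t\in L).
\]
Moreira \cite{Mor} proved that $D$ is continuous and that $D(t)>0$ exactly when $t>3$. Moreira and Villamil \cite{MV} proved that $\delta=D$ on the closure of the interior of $L$, and that $D(s)>D(t)$ for all $s>t$ whenever this interior accumulates at $t$ from the right. Further values with $\delta(t)=D(t)$ are given in \cite{Vil,MV2}. These results concern dimension only. For the single value $t=3$, Moreira, Erazo and Angelini \cite[Theorem 1.1]{MEA} computed all the measures: $k^{-1}(3)$ is $\cH^h$--null if $\limsup_{\eps\to0}\log h(\eps)/\log\eps>0$, and it does not have $\sigma$--finite $\cH^h$ measure otherwise.

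In this paper we solve the same problem for every $t\in L$. There are two possible answers, and the behavior of $\delta$ to the right of $t$ decides between them.

\begin{definition}
For $t\in L$ let
\[
\delta^+(t)=\limsup_{s\to t^+,\ s\in L}\delta(s),
\]
with $\delta^+(t)=-\infty$ if $t$ is the left endpoint of a gap of $L$. We call $t$ \emph{ordinary} if $\delta^+(t)=\delta(t)$, and \emph{exceptional} otherwise.
\end{definition}

\begin{theorem}\label{thm:main}
Let $t\in L$ and let $h$ be a dimension function.
\begin{enumerate}
\item Suppose that $t$ is ordinary. If
\[
\limsup_{\eps\to0}\frac{\log h(\eps)}{\log\eps}\le\delta(t),
\]
then $k^{-1}(t)$ does not have $\sigma$--finite $\cH^h$ measure. Otherwise $\cH^h(k^{-1}(t))=0$.
\item Suppose that $t$ is exceptional, and let
\[
\ell=\liminf_{\eps\to0}\frac{h(\eps)}{\eps^{\delta(t)}}.
\]
Then the $\cH^h$ measure of $k^{-1}(t)$ is zero if $\ell=0$, infinite but $\sigma$--finite if $0<\ell<\infty$, and not $\sigma$--finite if $\ell=\infty$.
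\end{enumerate}
The exceptional values are precisely the local maxima (not necessarily strict) of $\delta$ on $L$. Each of them is a sum of two quadratic irrationals, so there are only countably many. If $D(s)>D(t)$ for all $s>t$, then $t$ is ordinary and $\delta(t)=D(t)$.
\end{theorem}

The last assertion and the results of \cite{Mor,MV} quoted above give the following, which for $t=3$ is the statement of \cite{MEA}.

\begin{corollary}\label{cor:ray}
Let $t=3$, or $t\ge c_F$, or let $t$ be any interior point of $L$. Then $\cH^h(k^{-1}(t))=0$ if $\limsup_{\eps\to0}\log h(\eps)/\log\eps>D(t)$, and $k^{-1}(t)$ does not have $\sigma$--finite $\cH^h$ measure otherwise.
\end{corollary}

Thus on Hall's ray the $D(t)$--dimensional measure of $k^{-1}(t)$ is not $\sigma$--finite, and no factor $\eps^{o(1)}$ in the dimension function changes this. Case (2) of the theorem cannot be omitted. The value $\sqrt{12}$ is exceptional because $(\sqrt{12},\sqrt{13})$ is a gap of $L$, and $\delta(\sqrt{12})=0.531\dots$ is the dimension of the set of continued fractions with digits $1$ and $2$. So $k^{-1}(\sqrt{12})$ has positive and $\sigma$--finite Hausdorff measure in its dimension.

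A number $x\in k^{-1}(t)$ is \emph{attainable} if $|x-p/q|\le1/(tq^2)$ for infinitely many rationals $p/q$. Let $A_t$ be the set of these numbers and let $B_t=k^{-1}(t)\setminus A_t$. It is shown in \cite{MEA} that $A_3$ has the same measures as $k^{-1}(3)$, while $B_3$ is smaller. Gayfulin \cite{Ga1,Ga2} proved that $A_t$ can be empty only when $t$ is the left endpoint of a gap, and gave a criterion for this to happen. For $A_t$, these endpoints are the only exceptions to the first law.

\begin{theorem}\label{thm:attainable}
Let $t\in L$. If $t$ is the left endpoint of a gap, then $A_t$ is countable. Otherwise, for every dimension function $h$, the set $A_t$ does not have $\sigma$--finite $\cH^h$ measure if
\[
\limsup_{\eps\to0}\frac{\log h(\eps)}{\log\eps}\le\delta^+(t),
\]
and $\cH^h(A_t)=0$ if this inequality fails. In particular $\cH^h(A_t)=\cH^h(k^{-1}(t))$ for all $h$ when $t$ is ordinary.

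Moreover, if $\delta^+(t)=D(t)$, as is the case in Corollary \ref{cor:ray}, then there is a dimension function $h$ with $\cH^h(A_t)=\infty$ and $\cH^h(B_t)=0$.
\end{theorem}

The authors of \cite{MEA} point out that the theorem of Elekes and Keleti does not apply to $k^{-1}(3)$. We show that its conclusion is in fact false for every level set, so the dichotomy in Theorem \ref{thm:main}(1) does not extend from Hausdorff measures to all invariant measures. As in \cite{EK}, Borel measures are not assumed to be locally finite.

\begin{theorem}\label{thm:measured}
For every $t\in L$ there is a translation invariant Borel measure $\fm$ on $\R$ for which $k^{-1}(t)$ has positive and $\sigma$--finite measure. For $t=3$ one can have $\fm(k^{-1}(3)\cap[0,1])=1$.
\end{theorem}

Answering a question of Elekes and Keleti, M\'ath\'e \cite{Mathe} constructed sets which have positive and $\sigma$--finite measure for some translation invariant Borel measure, but for no Hausdorff measure. By Theorems \ref{thm:main} and \ref{thm:measured}, $k^{-1}(t)$ is such a set for every ordinary $t$.

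We do not compute $\delta(t)$ for all $t<c_F$, and we do not know whether every exceptional value is the left endpoint of a gap; see Remark \ref{rem:open}.

To prove Theorems \ref{thm:main} and \ref{thm:attainable} we approximate by subshifts of finite type and concatenate words taken from a sequence of them. This method comes from \cite{Mor,MV,Vil}, and it replaces the Sturmian combinatorics of \cite{MEA}, which is special to $t=3$. The exact cut point is obtained by using subshifts which rise slightly above the level $t$. For ordinary $t$ their dimension is strictly larger than $\delta(t)$, and a Cantor set which passes through them slowly enough has infinite measure for any given $h$ of order $\delta(t)$. Theorem \ref{thm:measured} relies on the work of Benoist and Quint \cite{BQ1,BQ3} on random walks. The idea of applying it to approximation on fractals is taken from Simmons and Weiss \cite{SW}.

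\section{Preliminaries}

\subsection{Continued fractions and Hausdorff measure}

For an irrational $x=[a_0;a_1,a_2,\dots]$ and for a bi-infinite sequence $\underline a$ of positive integers, write
\begin{align*}
\lambda_j(x)&=[a_j;a_{j+1},\dots]+[0;a_{j-1},\dots,a_1],\\
\lambda_j(\underline a)&=[a_j;a_{j+1},\dots]+[0;a_{j-1},a_{j-2},\dots].
\end{align*}
The convergents of $x$ satisfy $|x-p_j/q_j|=1/(\lambda_{j+1}(x)q_j^2)$, and $k(x)=\limsup_j\lambda_j(x)$. Since $\min L=\sqrt5>2$, Legendre's theorem shows that $x\in k^{-1}(t)$ is attainable if and only if $\lambda_j(x)\ge t$ for infinitely many $j$.

For a word $w=a_1\dots a_n$ of length $|w|=n$, let $\phi_w(z)=[0;a_1,\dots,a_n+z]$ and $I(w)=\phi_w([0,1])$. For the empty word, $I(w)=[0,1]$. The interval $I(w)$ has length $1/(q_n(q_n+q_{n-1}))$, and $|\phi_w'(z)|=(q_n+q_{n-1}z)^{-2}$ lies between $\frac12|I(w)|$ and $1$ for $z\in[0,1]$. We have
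\begin{equation}\label{eq:intervals}
|I(w)|\le2^{-|w|},\qquad |I(uv)|\ge\tfrac12|I(u)|\,|I(v)|.
\end{equation}
In particular, if two sequences have the same digits in positions $j-n,\dots,j+n$, then their values of $\lambda_j$ differ by at most $2^{1-n}$.

Fix a bound $N$ for the digits. Let $C(N)$ be the set of irrationals in $(0,1)$ with all digits at most $N$, and put $\kappa=\frac12|I(N,N+1)|$. By \eqref{eq:intervals}, $|I(wa)|\ge\kappa|I(w)|$ for $a\le N$. If $x\ne y$ lie in $C(N)$ and $w$ is their longest common prefix, then
\begin{equation}\label{eq:separation}
|x-y|\ge\kappa|I(w)|.
\end{equation}
Indeed, if the next digits are $a<b$, then $I(w,b,N+1)$ lies between $x$ and $y$. We will use the mass distribution principle in the following form.

\begin{lemma}\label{lem:mass}
Let $\nu$ be a Borel probability measure carried by a Borel set $E\subset C(N)$, and let
\[
\theta=\limsup_{n\to\infty}\ \max_{w\in\{1,\dots,N\}^n}\frac{\nu(I(w))}{h(\kappa|I(w)|)}.
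\]
If $\theta<\infty$, then $\cH^h(E)>0$. If $\theta=0$, then $E$ does not have $\sigma$--finite $\cH^h$ measure.
\end{lemma}

\begin{proof}
Let $\theta<c<\infty$, and note that $\nu$ has no atoms. Let $U$ be a set of positive outer measure $\nu^*(U)$, and let $w$ be the longest common prefix of the points of $U\cap C(N)$. By \eqref{eq:separation}, $\diam U\ge\kappa|I(w)|\ge\kappa^{|w|+1}$. So if $\diam U$ is small, then $w$ is long and $\nu^*(U)\le\nu(I(w))\le c\,h(\diam U)$. It follows that $\nu^*\le c\,\cH^h$. If $\theta=0$, this holds for all $c>0$, so every set of finite $\cH^h$ measure is $\nu$--null.
\end{proof}

\subsection{Subshifts of finite type}

For a subshift $\Lambda\subset\{1,\dots,N\}^\Z$, with shift map $\sigma$, let $\cW(\Lambda)$ be its set of finite subwords, and put
\[
K(\Lambda)=\{[0;a_1,a_2,\dots]:\underline a\in\Lambda\},\quad d(\Lambda)=\dim_HK(\Lambda),\quad m(\Lambda)=\max_\Lambda\lambda_0.
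\]
Let $\widehat K(\Lambda)$ be the union of the sets $a_0+\phi_w(K(\Lambda))$ over all integers $a_0$ and all words $w$ of positive integers. This is a countable union of $1$--Lipschitz images of $K(\Lambda)$. By \eqref{eq:intervals},
\begin{equation}\label{eq:kbound}
k(x)\le m(\Lambda)\qquad\text{for all }x\in\widehat K(\Lambda).
\end{equation}

By a \emph{basic set} we mean a nonempty transitive subshift of finite type, possibly a single periodic orbit. It has \emph{memory} $R\ge1$ if it is defined by a list of allowed words of length $R+1$. In that case $uc,cv\in\cW(\Lambda)$ and $|c|\ge R$ imply $ucv\in\cW(\Lambda)$.

We use one standard fact from the thermodynamic formalism, namely the existence of Gibbs measures together with Bowen's formula \cite{Bowen,PU}. A basic set $\Lambda$ carries an ergodic invariant probability measure $\mu_\Lambda$ such that, for some $C\ge1$,
\begin{equation}\label{eq:gibbs}
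C^{-1}|I(w)|^{d(\Lambda)}\le\mu_\Lambda([w])\le C|I(w)|^{d(\Lambda)}\qquad\text{for all }w\in\cW(\Lambda).
\end{equation}
Here $[w]$ is the cylinder defined by $a_1\dots a_{|w|}=w$.

\begin{lemma}\label{lem:basic}
Let $\Lambda$ be a basic set and $K^*(\Lambda)=K(\Lambda)\cap k^{-1}(m(\Lambda))$. Let $h$ be a dimension function and $\ell=\liminf_{\eps\to0}h(\eps)/\eps^{d(\Lambda)}$.
\begin{enumerate}
\item If $\Lambda'\subsetneq\Lambda$ is a basic set, then $d(\Lambda')<d(\Lambda)$. In particular, $d(\Lambda)>0$ if $\Lambda$ is infinite.
\item The $\cH^h$ measure of $\widehat K(\Lambda)$ is zero if $\ell=0$, and $\sigma$--finite if $\ell<\infty$.
\item The $\cH^h$ measure of $K^*(\Lambda)$ is positive if $\ell>0$, and not $\sigma$--finite if $\ell=\infty$.
\item $m(\Lambda)\in L$ and $\delta(m(\Lambda))\ge d(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d(\Lambda)$. If $d(\Lambda')=d$, then \eqref{eq:gibbs} shows that $\mu_{\Lambda'}$ is absolutely continuous with respect to $\mu_\Lambda$. By ergodicity the two measures are equal, and so are their supports $\Lambda'$ and $\Lambda$. An infinite basic set properly contains a periodic orbit, so (1) follows.

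Given $0<\eps<1$, cut the expansion of each point of $K(\Lambda)$ at the first prefix $w$ with $|I(w)|\le\eps$. These words satisfy $|I(w)|\ge\kappa\eps$ and define disjoint cylinders, so there are at most $C(\kappa\eps)^{-d}$ of them. Hence $\cH^h(K(\Lambda))\le C\kappa^{-d}\ell$, which gives (2).

Let $\nu$ be the image of $\mu_\Lambda$ on $K(\Lambda)$. By ergodicity, the expansion of $\nu$--almost every $x$ contains each word of $\cW(\Lambda)$ infinitely often. So $\nu$ is carried by $K^*(\Lambda)$, and $m(\Lambda)\in L$. If $\ell>0$, then Lemma \ref{lem:mass} applies with $\theta\le C\kappa^{-d}/\ell$, which gives (3). The inequality in (4) is trivial if $d=0$, and follows from (3) with $h(\eps)=\eps^d$ if $d>0$.
\end{proof}

The next lemma is a version, for basic sets, of the periodicity results of Gayfulin \cite{Ga1,Ga2} on left endpoints of gaps.

\begin{lemma}\label{lem:extremal}
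Let $\Lambda$ be a basic set. Then $m(\Lambda)$ is a sum of two quadratic irrationals. If $x\in\widehat K(\Lambda)$ and $\lambda_j(x)\ge m(\Lambda)$ for infinitely many $j$, then $x$ is a quadratic irrational.
\end{lemma}

\begin{proof}
Let $\Lambda$ have memory $R$, and let $c\in\cW(\Lambda)$ have length $R$. Among the $\underline b\in\Lambda$ with $b_0\dots b_{R-1}=c$, the digits to the left and to the right of $c$ can be chosen independently. Let $\xi_c$ be the largest possible value of $[0;b_{-1},b_{-2},\dots]$. Its digits are found one at a time: $b_{-i}$ is the smallest (for $i$ odd) or largest (for $i$ even) digit which can precede $b_{-i+1}\dots b_{-i+R}$ in $\Lambda$. This recursion has finitely many states, so the expansion of $\xi_c$ is eventually periodic. The same holds for the largest value of $[b_0;b_1,\dots]$. Maximizing the sum over $c$ proves the first assertion.

Now let $x=[a_0;a_1,\dots]$, and choose $i_0\ge1$ and $\underline b\in\Lambda$ with $b_i=a_i$ for $i\ge i_0$. Suppose that $j>i_0$ and $\lambda_j(x)\ge m(\Lambda)$. For $c=a_j\dots a_{j+R-1}$ we get
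\[
[0;b_{j-1},b_{j-2},\dots]\le\xi_c\le m(\Lambda)-[a_j;a_{j+1},\dots]\le[0;a_{j-1},\dots,a_1].
\]
Both ends lie in $I(a_{j-1}\dots a_{i_0})$, so the expansion of the irrational $\xi_c$ begins with $a_{j-1}\dots a_{i_0}$. The finitely many numbers $\xi_c$ have a common period $p$ and a common preperiod $r$. Therefore $a_i=a_{i+p}$ for $i_0\le i<j-r-p$. Letting $j\to\infty$, we see that the expansion of $x$ is eventually periodic.
\end{proof}

\subsection{The subshift $\Sigma_t$}\label{subsec:pieces}

Let $\Sigma_s$ be the subshift of all $\underline a$ with $\sup_j\lambda_j(\underline a)\le s$, and let $\Sigma(s,n)$ be its set of subwords of length $n$. From now on fix $t\in L$, and take $N=\lfloor t\rfloor$.

For $n\ge1$, let $G_n$ be the directed graph with vertex set $\Sigma(t,2n)$ in which each word of $\Sigma(t,2n+1)$ is an edge from its prefix to its suffix. Every strongly connected component of $G_n$ which contains an edge defines a basic set of memory $2n$, formed by its bi-infinite paths. We call these basic sets the \emph{pieces of order $n$}. There are finitely many, and by \eqref{eq:intervals} each of them satisfies
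\begin{equation}\label{eq:height}
m(\Lambda)\le t+2^{1-n}.
\end{equation}

By transitivity, each piece of order $n+1$ lies in a unique piece of order $n$. A \emph{chain} is a sequence $\Lambda_1\supset\Lambda_2\supset\cdots$ in which $\Lambda_n$ is a piece of order $n$. Suppose that a property passes from a piece to every piece containing it, and that some piece of each order has it. Then, by K\"onig's lemma, there is a chain all of whose members have it.

\begin{lemma}\label{lem:cover}
For each $n$ there is $\rho_n>0$ such that every $x$ with $|k(x)-t|<\rho_n$ belongs to $\widehat K(\Lambda)$ for some piece $\Lambda$ of order $n$ with $m(\Lambda)\ge\max\{t,k(x)\}$.
\end{lemma}

\begin{proof}
The compact sets $\Sigma_{t+\rho}$ decrease to $\Sigma_t$ as $\rho\to0^+$. So we can choose $\rho_n$ such that $\Sigma(t+\rho_n,2n+1)=\Sigma(t,2n+1)$, and such that no piece of order $n$ has $m(\Lambda)\in(t-\rho_n,t)$.

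The digits of $x$ are bounded. A word which occurs infinitely often in its expansion occurs in a limit of shifts of that expansion, and such a limit belongs to $\Sigma_{k(x)}$. Hence, from some position on, the expansion describes a path in $G_n$. This path eventually stays in one strongly connected component, inside which it can be extended indefinitely to the left. So $x\in\widehat K(\Lambda)$ for the corresponding piece $\Lambda$. By \eqref{eq:kbound} we have $m(\Lambda)\ge k(x)>t-\rho_n$, and therefore also $m(\Lambda)\ge t$.
\end{proof}

Taking maxima over the pieces of order $n$, define
\[
d_n=\max\{d(\Lambda):m(\Lambda)\ge t\},\qquad d_n^+=\max\{d(\Lambda):m(\Lambda)>t\},
\]
where $\max\varnothing=-\infty$. The first set is nonempty by Lemma \ref{lem:cover}. Both sequences are nonincreasing, and we denote their limits by $d_\infty\ge d_\infty^+$.

\begin{lemma}\label{lem:chain}
We have $d^+_\infty=\delta^+(t)$. If $t$ is not the left endpoint of a gap, then there is a chain with $m(\Lambda_n)>t$ and $d(\Lambda_n)>\delta^+(t)$ for all $n$.
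\end{lemma}

\begin{proof}
By Lemma \ref{lem:cover}, $\delta(s)\le d_n^+$ for every $s\in L\cap(t,t+\rho_n)$, and there is no such $s$ if $d_n^+=-\infty$. So $\delta^+(t)\le d_\infty^+$, and we may assume that $d_\infty^+\ge0$.

K\"onig's lemma gives a chain with $m(\Lambda_n)>t$ and $d(\Lambda_n)\ge d_\infty^+$. By \eqref{eq:height}, $m(\Lambda_n)\to t$. Thus each $\Lambda_n$ properly contains a later member of the chain, and Lemma \ref{lem:basic}(1) gives $d(\Lambda_n)>d_\infty^+$. Finally, $\delta(m(\Lambda_n))\ge d(\Lambda_n)$ by Lemma \ref{lem:basic}(4), so $\delta^+(t)\ge d_\infty^+$.
\end{proof}

\section{Dimensionality of $k^{-1}(t)$}

We first extract from a chain some words which can be concatenated freely. By an \emph{alphabet} we mean a finite set of at least two words, all of the same even length.

\begin{lemma}\label{lem:alphabets}
Let $(\Lambda_n)$ be a chain with $m(\Lambda_n)\ge t$, and let $0\le s_n<d(\Lambda_n)$ for all $n$. There are alphabets $\cB_n$ and words $u_n$ of even length, with digits at most $N$, having the following properties.
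\begin{enumerate}
\item $Z_n:=\sum_{\beta\in\cB_n}|I(\beta)|^{s_n}\ge2$.
\item If each $w_n$ is a concatenation of words of $\cB_n$, then $x=[0;w_1u_1w_2u_2\dots]$ satisfies $k(x)=t$. If $m(\Lambda_n)>t$ for all $n$, then $x\in A_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\underline b\in\bigcap_n\Lambda_n$ and put $c_n=b_1\dots b_{2n}$. Call a word $\beta$ an \emph{$n$--loop} if it begins with $c_n$ and $\beta c_n\in\cW(\Lambda_n)$. Since $\Lambda_n$ has memory $2n$, a concatenation of $n$--loops is an $n$--loop. Also, every $(n+1)$--loop is an $n$--loop.

For $j\ge n$, summing over the $n$--loops of length $2j$ and using \eqref{eq:intervals} and \eqref{eq:gibbs} gives
\[
\sum_\beta|I(\beta)|^{s_n}\ge C^{-1}4^{j(d(\Lambda_n)-s_n)}\mu_{\Lambda_n}\big([c_n]\cap\sigma^{-2j}[c_n]\big).
\]
By Khintchine's recurrence theorem for $\sigma^2$, the last measure has upper limit at least $\mu_{\Lambda_n}([c_n])^2>0$ as $j\to\infty$. So the sum is at least $2$ for some $j$. Let $\cB_n$ be the set of $n$--loops of that length. It has at least two elements, because each term of the sum is at most $1$.

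Let $v_n$ be a central block of a sequence at which $\lambda_0$ is maximal on $\Lambda_n$. Take it so long that, in any expansion containing $v_n$, the value of $\lambda_j$ at its center exceeds $t-1/n$, and exceeds $t$ if $m(\Lambda_n)>t$. By transitivity some $n$--loop contains $v_n$. Let $u_n$ be this loop written twice.

The tail $w_nu_nw_{n+1}u_{n+1}\dots$ is a concatenation of $n$--loops, so $x\in\widehat K(\Lambda_n)$ for every $n$. Then \eqref{eq:kbound} and \eqref{eq:height} give $k(x)\le t$. The blocks $v_n$ give $k(x)\ge t$, as well as the last assertion.
\end{proof}

\begin{lemma}\label{lem:infinite}
Suppose that $t$ is not the left endpoint of a gap and that
\[
\limsup_{\eps\to0}\frac{\log h(\eps)}{\log\eps}\le\delta^+(t).
\]
Then $A_t$ contains a Cantor set which does not have $\sigma$--finite $\cH^h$ measure.
\end{lemma}

\begin{proof}
Take the chain of Lemma \ref{lem:chain}, and choose $s_1>s_2>\cdots$ with $\delta^+(t)<s_n<d(\Lambda_n)$. The hypothesis on $h$ implies that $h(\eps)/\eps^{s_n}\to\infty$ as $\eps\to0$, for each $n$. Let $\cB_n$ and $u_n$ be given by Lemma \ref{lem:alphabets}, and put
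\[
\eta_n=\tfrac12\min\{|I(v)|:v\in\cB_n\cup\{u_n\}\}.
\]
With all these data fixed, choose integers $T_n\ge1$ so large that
\begin{equation}\label{eq:Tn}
\Big(\frac{\eps}{\eta_n}\Big)^{s_n}\le\eps^{s_{n+1}}\quad\text{and}\quad\Big(\frac{\eps}{\eta_{n+1}}\Big)^{s_{n+1}}\le\frac{h(\kappa\eps)}n\qquad\text{for }0<\eps\le2^{-T_n}.
\end{equation}

Let $P_0$ consist of the empty word, and let $P_n=P_{n-1}\cB_n^{T_n}u_n$, where the product denotes concatenation. Let $K$ be the Cantor set of irrationals in $(0,1)$ having a prefix in each $P_n$. Then $K\subset A_t$ by Lemma \ref{lem:alphabets}(2). Define a probability measure $\nu$ on $K$ by choosing all the blocks independently, a block $\beta\in\cB_n$ having probability $|I(\beta)|^{s_n}/Z_n$ at stage $n$. Since $Z_n\ge2\ge2^{s_n}$, it follows from \eqref{eq:intervals} that for every word $v$,
\begin{equation}\label{eq:step}
\frac{|I(\beta)|^{s_n}}{Z_n}\le\Big(\frac{|I(v\beta)|}{|I(v)|}\Big)^{s_n}.
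\end{equation}

\begin{claim}
If $w$ begins with a word $p\in P_{n-1}$ and is a prefix of a word of $P_n$, then $\nu(I(w))\le(|I(w)|/\eta_n)^{s_n}$.
\end{claim}

We argue by induction on $n$. First, $\nu(I(p))\le|I(p)|^{s_n}$. This is trivial for $n=1$. For $n>1$ it follows from the claim for $n-1$ and the first inequality in \eqref{eq:Tn}, because $|I(p)|\le2^{-T_{n-1}}$. Now write $w=w'v$, where $w'=p\beta_1\dots\beta_j$ with $\beta_i\in\cB_n$ and $0\le j\le T_n$, and where $v$ is a prefix of a word of $\cB_n\cup\{u_n\}$. Applying \eqref{eq:step} $j$ times and then \eqref{eq:intervals}, we obtain
\[
\nu(I(w))\le\nu(I(w'))\le|I(w')|^{s_n}\le(|I(w)|/\eta_n)^{s_n},
\]
which proves the claim.

If $w$ is as in the claim and $n\ge2$, then $|I(w)|\le2^{-T_{n-1}}$. So the second inequality in \eqref{eq:Tn} gives $\nu(I(w))\le h(\kappa|I(w)|)/(n-1)$. Every word with $\nu(I(w))>0$ is covered by the claim for some $n$, and $n\to\infty$ as $|w|\to\infty$. Thus Lemma \ref{lem:mass} applies with $\theta=0$.
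\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cover}, for each $n$ we have
\begin{equation}\label{eq:cover}
k^{-1}(s)\subset\bigcup_{m(\Lambda)\ge t}\widehat K(\Lambda)\quad\text{and}\quad\delta(s)\le d_n\qquad\text{for }s\in L,\ |s-t|<\rho_n,
\end{equation}
where the union is over pieces of order $n$. In particular $\delta(t)\le d_\infty$. There are two cases.

\emph{Case 1: $d_\infty^+=d_\infty$.} Then $\delta^+(t)=d_\infty\ge0$. If $d_\infty>0$, Lemma \ref{lem:infinite} with $h(\eps)=\eps^{d_\infty}$ gives $\delta(t)\ge d_\infty$, and this is trivial if $d_\infty=0$. So $\delta(t)=\delta^+(t)=d_\infty$, and $t$ is ordinary. It is not a local maximum of $\delta$, since the chain of Lemma \ref{lem:chain} satisfies $m(\Lambda_n)\to t$ and $\delta(m(\Lambda_n))\ge d(\Lambda_n)>\delta(t)$.

The first half of (1) follows from Lemma \ref{lem:infinite}. For the second, suppose that $\limsup_{\eps\to0}\log h(\eps)/\log\eps>\delta(t)$. This upper limit then exceeds $d_n$ for some $n$. Hence $\liminf_{\eps\to0}h(\eps)/\eps^{d(\Lambda)}=0$ for each piece in \eqref{eq:cover}, and $\cH^h(k^{-1}(t))=0$ by Lemma \ref{lem:basic}(2).

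\emph{Case 2: $d_\infty^+<d_\infty$.} Fix $n$ with $d_n^+<d_\infty$, and a piece $\Lambda_*$ of order $n$ with $m(\Lambda_*)\ge t$ and $d(\Lambda_*)=d_n$. Since $d_n>d_n^+$, we must have $m(\Lambda_*)=t$. By Lemma \ref{lem:basic}(4) and \eqref{eq:cover}, $\delta(t)=d_n>\delta^+(t)$. So $t$ is exceptional. It is a local maximum of $\delta$ by \eqref{eq:cover}, and a sum of two quadratic irrationals by Lemma \ref{lem:extremal}.

Every piece in \eqref{eq:cover} has $d(\Lambda)\le\delta(t)$. By Lemma \ref{lem:basic}(2), the measure of $k^{-1}(t)$ is zero if $\ell=0$ and $\sigma$--finite if $\ell<\infty$. On the other hand, $k^{-1}(t)$ contains all the integer translates of $K^*(\Lambda_*)$. By Lemma \ref{lem:basic}(3), its measure is infinite if $\ell>0$ and not $\sigma$--finite if $\ell=\infty$. This proves (2).

Finally, suppose that $D(s)>D(t)$ for all $s>t$. Then $D(s)=\dim_Hk^{-1}(t,s]$, which by Lemma \ref{lem:cover} is at most $d_n^+$ when $t<s<t+\rho_n$. So $D(t)\le\delta^+(t)$. In both cases above we found $\delta^+(t)\le\delta(t)$, and clearly $\delta(t)\le D(t)$. Hence the three numbers are equal.
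\end{proof}

\begin{remark}\label{rem:open}
If $\delta(t)=0$, then either $k^{-1}(t)$ is countable (Case 2, where all the pieces in \eqref{eq:cover} are finite), or it has the same measures as $k^{-1}(3)$ (Case 1).

If it were true that $\delta(s)=D(s)$ whenever $\delta(s)>0$, then Lemma \ref{lem:chain} would show that the exceptional values are exactly the left endpoints of gaps. We have not proved this identity. It is closely related to Moreira's question \cite{Mor} on the monotonicity of the local dimension of $L$ along its accumulation points; see \cite{Vil}.
\end{remark}

\section{Dimensionality of $A_t$ and $B_t$}

\begin{proof}[Proof of Theorem \ref{thm:attainable}]
Fix $n$. By Lemma \ref{lem:cover}, each $x\in A_t$ lies in $\widehat K(\Lambda)$ for a piece of order $n$ with $m(\Lambda)\ge t$. If $m(\Lambda)=t$, then $x$ is a quadratic irrational by Lemma \ref{lem:extremal}. So, apart from a countable set, $A_t$ is covered by the sets $\widehat K(\Lambda)$ with $\Lambda$ of order $n$ and $m(\Lambda)>t$.

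If $t$ is the left endpoint of a gap, then by Lemma \ref{lem:chain} there are no such pieces for large $n$, and $A_t$ is countable. Suppose that it is not. If $\limsup_{\eps\to0}\log h(\eps)/\log\eps>\delta^+(t)$, then this upper limit exceeds some $d_n^+$, and $\cH^h(A_t)=0$ by Lemma \ref{lem:basic}(2). The opposite case is Lemma \ref{lem:infinite}.

It remains to treat $B_t$ when $\delta^+(t)=D(t)$. Consider the compact set
\[
E=\{z\in C(N):\lambda_i(z)\le t+2^{1-i}\text{ for all }i\ge1\},
\]
which is nonempty since it contains $K(\Sigma_t)$. If $x=[a_0;a_1,\dots]\in B_t$, there is $j$ such that $\lambda_i(x)<t$ for all $i>j$. Then $[0;a_{j+1},a_{j+2},\dots]\in E$ by \eqref{eq:intervals}. Thus $B_t$ is covered by countably many $1$--Lipschitz images of $E$.

By compactness, a word of length $2n+1$ which occurs at arbitrarily late positions in elements of $E$ belongs to $\Sigma(t,2n+1)$. So, after a position depending only on $n$, the expansion of every $z\in E$ is a path in $G_n$. Each vertex of $G_n$ has an incoming edge, so this path extends to a bi-infinite one, which lies in $\Sigma_s$ for $s=t+2^{1-n}$. Hence $E$ is covered by finitely many $1$--Lipschitz images of $K(\Sigma_s)$. By \cite{Mor}, $K(\Sigma_s)$ has upper box dimension $D(s)$. Since $D$ is continuous, the upper box dimension of $E$ is at most $D(t)$.

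Let $\mathcal N(\eps)$ be the least number of closed intervals of length $\eps$ which cover $E$. This function is nonincreasing and right continuous. So there is a dimension function with
\[
h(\eps)=\frac1{\mathcal N(\eps)\,|\log\eps|}\qquad\text{for }0<\eps<\tfrac12.
\]
Since $\mathcal N(\eps)h(\eps)\to0$, we have $\cH^h(E)=0$, and hence $\cH^h(B_t)=0$. On the other hand, $\limsup_{\eps\to0}\log h(\eps)/\log\eps\le D(t)=\delta^+(t)$, so $\cH^h(A_t)=\infty$.
\end{proof}

\section{Translation invariant measures on $k^{-1}(t)$}

Let $\Bad=k^{-1}(L)$ be the set of badly approximable numbers. We will construct a probability measure on $k^{-1}(t)$ for which every irrational translate of $\Bad$ is null, and then add up all the translates of this measure.

Let $\Gamma=\SL_2(\Z)$, and let $X=\SL_2(\R)/\Gamma$ be the space of unimodular lattices in $\R^2$. By Mahler's criterion, the set $\Omega_n$ of lattices with no nonzero vector of supremum norm less than $1/n$ is compact. Call a lattice \emph{rational} if it is a real multiple of a subgroup of $\Z^2$. A rational lattice has a finite $\Gamma$--orbit. For $\tau\in\R$ put
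\[
z_\tau=\{(p-q\tau,q):p,q\in\Z\}\in X.
\]
This lattice determines $\tau$ modulo $1$, and it is rational only if $\tau\in\Q$. To a word $w=a_1\dots a_j$ of even length we associate the matrix of $\phi_w$,
\[
M_w=\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&a_j\end{pmatrix}=\begin{pmatrix}p_{j-1}&p_j\\q_{j-1}&q_j\end{pmatrix}\in\Gamma.
\]
We say that a finite or infinite word is \emph{$(\tau,n)$--bounded} if $M_w^{-1}z_\tau\in\Omega_n$ for each of its prefixes $w$ of even length.

\begin{lemma}\label{lem:dani}
Let $x\in(0,1)$ be irrational and suppose that $x+\tau\in\Bad$. Then the expansion of $x$ is $(\tau,n)$--bounded for all large $n$.
\end{lemma}

\begin{proof}
By hypothesis there is $c>0$ such that $|\eta|\,|\eta x-\xi|\ge c$ for all $(\xi,\eta)\in z_\tau$ with $\eta\ne0$. Let $w$ be a prefix of even length $j$, let $v\in M_w^{-1}z_\tau$ be nonzero, and write $M_wv=(\xi,\eta)$. Both $|q_{j-1}x-p_{j-1}|$ and $|q_jx-p_j|$ are at most $1/q_j$, so
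\[
|\eta|\le2q_j\|v\|_\infty,\qquad|\eta x-\xi|\le2\|v\|_\infty/q_j.
\]
If $\eta\ne0$, then $4\|v\|_\infty^2\ge c$. If $\eta=0$, then $\xi$ is a nonzero integer, so $\|v\|_\infty\ge1/2$.
\end{proof}

We need the following special cases of results of Benoist and Quint, from \cite{BQ1} and \cite{BQ3} respectively.

\begin{theorem}[Benoist--Quint]\label{thm:BQ}
Let $\mathcal S\subset\SL_2(\R)$ be a finite set which generates a Zariski dense semigroup $H$.
\begin{enumerate}
\item Every closed $H$--invariant subset of $X$ is finite or equal to $X$.
\item Let $g_1,g_2,\dots$ be independent and uniformly distributed in $\mathcal S$. If $z\in X$ has an infinite $H$--orbit, then almost surely the sequence $g_j\cdots g_1z$ equidistributes with respect to the Haar measure of $X$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:escape}
Let $\cB$ be an alphabet and let $\Omega\subset X$ be compact. Let $\beta_1,\beta_2,\dots$ be independent and uniformly distributed in $\cB$. There is a finite $\Gamma$--invariant set $F$ of rational lattices such that, for every $z\notin F$, almost surely $M_{\beta_1\dots\beta_j}^{-1}z\notin\Omega$ for some $j\ge0$.
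\end{lemma}

\begin{proof}
Let $H$ be the semigroup generated by the identity and the matrices $M_\beta^{-1}$, $\beta\in\cB$. The matrix $M_\beta$ is hyperbolic. Its fixed points are $[0;\overline\beta]$ and the Galois conjugate of this number, which is negative. So different words of $\cB$ give matrices with no common fixed point, and $H$ is Zariski dense.

The set $F_0=\{z:Hz\subset\Omega\}$ is closed, $H$--invariant and different from $X$. By Theorem \ref{thm:BQ}(1) it is finite, and so it is permuted by the group generated by $H$. Let $g\Z^2\in F_0$, and let $H'$ be its stabilizer in this group. Being of finite index, $H'\subset\Gamma$ is Zariski dense, so it spans the algebra of rational $2\times2$ matrices over $\Q$. Since $g^{-1}H'g\subset\Gamma$, conjugation by $g$ is an automorphism of this algebra. All such automorphisms are inner, so $g$ is a real multiple of a rational matrix. Thus $F=\Gamma F_0$ is a finite set of rational lattices.

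Let $z\notin F$. If $Hz$ is infinite, the conclusion follows from Theorem \ref{thm:BQ}(2). If $Hz$ is finite, then $H$ acts on it as a transitive group of permutations. The random walk then almost surely visits every point of $Hz$, and one of these points is outside $\Omega$.
\end{proof}

Our alphabets change from one stage to the next, and we must deal with all irrational $\tau$ at once. The next lemma provides the required uniformity.

\begin{lemma}\label{lem:uniform}
Let $\cB_1,\cB_2,\dots$ be alphabets. There are compact sets $S_n\subset\R$ with the following properties.
\begin{enumerate}
\item Every irrational number belongs to infinitely many $S_n$.
\item For each $n$ and each finite set $P$ of words of even length, there is $T\ge1$ such that for all $\tau\in S_n$ and $p\in P$, the proportion of $(\tau,n)$--bounded words in $p\,\cB_n^T$ is less than $1/n$.
\end{enumerate}
\end{lemma}

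\begin{proof}
Let $F_n$ be given by Lemma \ref{lem:escape} for $\cB_n$ and $\Omega_n$. Choose positive integers $Q_n\to\infty$, each dividing the next, such that $z_\tau\in F_n$ implies $\tau\in Q_n^{-1}\Z$. Put
\[
S_n=\Big\{\tau\in[-n,n]:\dist(\tau,Q_n^{-1}\Z)\ge\frac1{2Q_{n+1}}\Big\}.
\]
Suppose that $\tau\notin S_n$ for all large $n$. For large $n$ there is then $r_n\in Q_n^{-1}\Z$ with $|\tau-r_n|<1/(2Q_{n+1})$. The points $r_n$ and $r_{n+1}$ lie in $Q_{n+1}^{-1}\Z$ at distance less than $1/Q_{n+1}$, so they are equal. Hence $\tau=\lim r_n$ is rational, which proves (1).

Let $f_T(z)$ be the proportion of words $\beta_1\dots\beta_T\in\cB_n^T$ such that $M_{\beta_1\dots\beta_j}^{-1}z\in\Omega_n$ for $0\le j\le T$. The functions $f_T$ are upper semicontinuous and decrease to $0$ outside $F_n$. The compact set $\{M_p^{-1}z_\tau:p\in P,\ \tau\in S_n\}$ is disjoint from $F_n$, because $F_n$ is $\Gamma$--invariant. It is therefore contained in one of the increasing open sets $\{f_T<1/n\}$, which proves (2).
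\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measured}]
If $k^{-1}(t)$ is countable, take the counting measure. Otherwise, by Lemma \ref{lem:cover}, there is an infinite piece of each order with $m(\Lambda)\ge t$. So there is a chain of such pieces, and they have positive dimension. Let $\cB_n$ and $u_n$ be given by Lemma \ref{lem:alphabets} with $s_n=0$, and let $S_n$ be given by Lemma \ref{lem:uniform}.

\emph{The construction.} Let $P_0$ consist of the empty word. Given $P_{n-1}$, let $T_n$ be given by Lemma \ref{lem:uniform}(2) for $P=P_{n-1}$, and put
\[
V_n=P_{n-1}\cB_n^{T_n},\qquad P_n=\{v\,y_n(v)\,u_n:v\in V_n\}.
\]
Here $y_n(v)$ is a word of even length, specified below, which is chosen before passing to the next stage. No word of $P_n$ is a prefix of another. Let $K$ be the Cantor set of irrationals in $(0,1)$ with a prefix in each $P_n$. Let $\nu$ be the probability measure on $K$ which, for each $n$, gives equal mass to the intervals $I(p)$, $p\in P_n$. For Borel sets $E\subset\R$ define
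\[
\fm(E)=\sum_{\tau\in\R}\nu(E+\tau).
\]
This is a translation invariant Borel measure.

\emph{Irrational translations.} Let $\tau\notin\Q$, and let $E_n$ be the set of $x\in K$ whose expansion is $(\tau,n)$--bounded. The sets $E_n$ increase with $n$, and $\nu(E_n)<1/n$ for the infinitely many $n$ with $\tau\in S_n$. So all of them are null. By Lemma \ref{lem:dani}, however the words $y_n(v)$ are chosen,
\begin{equation}\label{eq:null}
\nu(\Bad+\tau)=0\qquad\text{for all }\tau\notin\Q.
\end{equation}

\emph{Rational translations.} Enumerate the nonzero rationals as $r_1,r_2,\dots$. For each $v\in V_n$ there are uncountably many numbers $[0;v\beta_1\beta_2\dots]$ with $\beta_i\in\cB_n$. So we can choose one such number $x_v$ for each $v$, in such a way that their pairwise differences are irrational. Then $x_v+r_n\ne x_{v'}$ for all $v,v'\in V_n$. Let $y_n(v)=\beta_1\dots\beta_j$ consist of the first $j$ blocks following $v$ in $x_v$, with $j$ so large that $I(vy_n(v))+r_n$ is disjoint from $I(v'y_n(v'))$ for all $v,v'\in V_n$. With this choice, $K\subset k^{-1}(t)$ by Lemma \ref{lem:alphabets}(2), and $K\cap(K+r)=\varnothing$ for every rational $r\ne0$.

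Together with \eqref{eq:null}, this gives $\fm(K)=\nu(K)=1$. Hence $K+\Q$ has $\sigma$--finite measure. The set $\Bad\setminus(K+\Q)$ is $\fm$--null, since its rational translates miss $K$ and its irrational translates are $\nu$--null. So every Borel set between $K$ and $\Bad$ has positive and $\sigma$--finite measure. This applies in particular to $k^{-1}(t)$.

\emph{The case $t=3$.} We repeat the construction with
\[
\cB_n=\{1^{2n+2},\,1^{2n}22\},\qquad u_n=1^{2n}22,
\]
and with $y_n(v)$ a concatenation of the words $11$ and $1^{2n}22$. Every $x\in K$ then has the form $[0;1^{e_1},2,2,1^{e_2},2,2,\dots]$ with $e_i\to\infty$. So $k(x)=[2;2,\overline1]+[0;\overline1]=3$. We will choose $y_n(v)$ so that $k(x+r)\ge4$ for all $x\in K$ and all $r\in\Q\setminus\Z$. The argument extends an example with $r=1/2$ given in \cite[Section 3]{MEA}.

Recall that the commutator subgroup $\Gamma'$ of $\Gamma$ is generated by $U=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and that $\Gamma/\Gamma'$ is generated by the class of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The last matrix fixes the vector $(1,0)$, so $\Gamma'$ acts transitively on the primitive vectors of $\Z^2$. Since $M_{11}=U$ and $M_{22}=UV^{-1}U$, the matrices $M_{11}$ and $M_{1^{2n}22}$ generate the group $\Gamma'$. Consequently they generate every finite quotient of $\Gamma'$ as a semigroup.

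Let $r_1,r_2,\dots$ now list each element of $\Q\setminus\Z$ infinitely many times. Write $r_n=a/b$ in lowest terms, with $b\ge2$. By the previous paragraph, for each $v\in V_n$ we can choose $y_n(v)$ so that the second column $(p,q)$ of $M_vM_{y_n(v)}$ is congruent to $(-a,b)$ modulo $b^2$. Then $bp+aq$ and $bq$ are both divisible by $b^2$, so $p/q+r_n=p'/q'$ with integers $p'$ and $q'=q/b$. For every $x\in K$ beginning with $v$, the fraction $p/q$ is a convergent of $x$, and
\[
\Big|x+r_n-\frac{p'}{q'}\Big|=\Big|x-\frac pq\Big|<\frac1{q^2}\le\frac1{4(q')^2}.
\]
Thus $k(x+r)\ge4$ for all $x\in K$ and $r\in\Q\setminus\Z$. In view of \eqref{eq:null}, $\nu(k^{-1}(3)+\tau)=0$ for every $\tau\notin\Z$. Since $K\subset(0,1)$, only the term $\tau=0$ contributes to $\fm(k^{-1}(3)\cap[0,1])$, and this term equals $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ1}
Y. Benoist and J.-F. Quint.
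\newblock Mesures stationnaires et ferm\'es invariants des espaces homog\`enes.
\newblock {\em Ann. of Math. (2)}, 174:1111--1162, 2011.

\bibitem{BQ3}
Y. Benoist and J.-F. Quint.
\newblock Stationary measures and invariant subsets of homogeneous spaces (III).
\newblock {\em Ann. of Math. (2)}, 178:1017--1059, 2013.

\bibitem{Bowen}
R. Bowen.
\newblock {\em Equilibrium states and the ergodic theory of Anosov diffeomorphisms}.
\newblock Lecture Notes in Mathematics 470, Springer, 1975.

\bibitem{CF}
T. W. Cusick and M. E. Flahive.
\newblock {\em The Markoff and Lagrange spectra}.
\newblock Mathematical Surveys and Monographs 30, American Mathematical Society, 1989.

\bibitem{EK}
M. Elekes and T. Keleti.
\newblock Borel sets which are null or non-$\sigma$-finite for every translation invariant measure.
\newblock {\em Adv. Math.}, 201:102--115, 2006.

\bibitem{Ga1}
D. Gayfulin.
\newblock Attainable numbers and the Lagrange spectrum, 2016.
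\newblock arXiv:1606.01600.

\bibitem{Ga2}
D. Gayfulin.
\newblock Admissible endpoints of gaps in the Lagrange spectrum, 2017.
\newblock arXiv:1704.08060.

\bibitem{Mathe}
A. M\'ath\'e.
\newblock Measuring sets with translation invariant Borel measures, 2015.
\newblock arXiv:1504.02765.

\bibitem{Mor}
C. G. Moreira.
\newblock Geometric properties of the Markov and Lagrange spectra.
\newblock {\em Ann. of Math. (2)}, 188:145--170, 2018.

\bibitem{MEA}
C. G. Moreira, H. Erazo and N. Angelini.
\newblock Generalized Hausdorff measure of irrationals with Lagrange value exactly 3.
\newblock arXiv preprint, November 2025.

\bibitem{MV}
C. G. Moreira and C. C. Silva Villamil.
\newblock Concentration of dimension in extremal points of left-half lines in the Lagrange spectrum, 2023.
\newblock arXiv:2309.14646.

\bibitem{MV2}
C. G. Moreira and C. C. Silva Villamil.
\newblock Hausdorff dimension of some subsets of the Lagrange and Markov spectra near 3, 2025.
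\newblock arXiv:2504.20300.

\bibitem{OR}
L. Olsen and D. L. Renfro.
\newblock On the exact Hausdorff dimension of the set of Liouville numbers. II.
\newblock {\em Manuscripta Math.}, 119:217--224, 2006.

\bibitem{PU}
F. Przytycki and M. Urba\'nski.
\newblock {\em Conformal fractals: ergodic theory methods}.
\newblock Cambridge University Press, 2010.

\bibitem{Rogers}
C. A. Rogers.
\newblock {\em Hausdorff measures}.
\newblock Cambridge University Press, 1998.

\bibitem{Vil}
C. C. Silva Villamil.
\newblock Concentration of dimension in the Lagrange spectrum, 2024.
\newblock arXiv:2411.16939.

\bibitem{SW}
D. Simmons and B. Weiss.
\newblock Random walks on homogeneous spaces and Diophantine approximation on fractals.
\newblock {\em Invent. Math.}, 216:337--394, 2019.

\end{thebibliography}

\end{document}
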